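\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Determining the Equation of State of a Polarized Unitary Fermi Gas
from a Finite Cloud, with a Proven Error Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the \textit{in situ} density profiles of one finite,
harmonically trapped cloud determine the zero-temperature equation of state
of a polarized Fermi gas at unitarity. Starting from the zero-range many-body
problem for $N$ atoms, we bound the error in the universal function $g(x)$ by
a constant times $N^{-1/9}$. The bound is uniform over the sampled density
ratios and holds at phase boundaries. We assume neither the local density
approximation, nor a value of the Bertsch parameter, nor a phase diagram. The
key step is that a hard wall costs a bounded energy per unit area, wherever it
is placed. For a gas in a box this gives the optimal error $N^{-1/3}$ at every
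polarization.
\end{abstract}

\maketitle

A two-component Fermi gas with infinite scattering length has no length scale
other than its interparticle distances. Its ground-state thermodynamics is
therefore contained in one function $g(x)$ of the density
ratio~\cite{Chevy06,BF07}. Shin~\cite{Shin08} extracted this function from the
profiles of a trapped cloud. That analysis used the local density
approximation (LDA), an outer shell taken to be ideal, and a theoretical value
of the Bertsch parameter $\xi$, which fixed the minority chemical potential.
Later experiments gained precision by working with the
pressure~\cite{HZ10,NNJ10,NNC10,KSC12}, and the normal phase has been studied
by Monte Carlo and Fermi liquid methods~\cite{PG08,MC10}.

All of these measurements rest on the LDA. It is least evident for a polarized
cloud, whose phase boundaries are sharp and carry surface
tension~\cite{DM06}. The quantitative LDA theorems of
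Refs.~\cite{LLS20,Mie20} treat Coulomb and smooth potentials. They do not
cover the unitary gas, where the kinetic and interaction energies are
separately infinite. For zero-range forces, stability was proved for one
minority atom by Moser and Seiringer~\cite{MS17}. Goto~\cite{Goto26} recently
proved stability for all particle numbers and the existence of the
thermodynamic limit. That theorem states no rate and does not address density
profiles.

In this Letter, we derive the reconstruction of $g(x)$ from the many-body
problem, with an error bound for every data point. A sum rule replaces the
input $\xi$, and the ideality of the outer shell is proved. The result is
asymptotic: we do not evaluate its constants, and we give no new numerical
table of $g$.

We set $\hbar^2/2m=1$. A state of $N=N_1+N_2$ atoms in an open set $D$ has the
form $\Phi=\psi J$, where $J=\prod r_{ij}^{-1}$ runs over pairs of unlike
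atoms. The factor $\psi$ is Lipschitz, antisymmetric in each component, and
compactly supported in $D^N$. It vanishes near configurations in which an atom
meets two unlike atoms at once. The energy is the quadratic form of the
Bethe-Peierls condition at unitarity~\cite{CDF12,note1},
\begin{equation}
E[\Phi]=\lim_{\epsilon\to0}\Big[\int_{\text{all }r_{ij}>\epsilon}
\!\!|\nabla\Phi|^2-\frac2\epsilon\sum_{ij}\int_{r_{ij}=\epsilon}
\!\!|\Phi|^2\Big].\label{e:form}
\end{equation}
Let $\rho=(\rho_1,\rho_2)$ be the densities of $\Phi$, and let
$\mu=(\mu_1,\mu_2)$ be local chemical potentials. Define
\[
\Omega[\Phi]=E[\Phi]-\int\mu\cdot\rho,\qquad \Pi(D,\mu)=-\inf\Omega,
\]
where the infimum is over normalized states with any particle numbers. We call
$X=\Omega[\Phi]+\Pi\ge0$ the excess of $\Phi$. For constant $\mu$ the pressure
$P(\mu)$ is the limit of $\Pi/|D|$ over large cubes. Its Legendre transform is
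the energy density, and scaling gives~\cite{BF07}
\begin{equation}
\mathcal E(n)=\sup_\mu[\mu\cdot n-P(\mu)]
=\tfrac35\alpha[n_1g(x)]^{5/3},\label{e:g}
\end{equation}
with $x=n_2/n_1$ and $\alpha=(6\pi^2)^{2/3}$.

Our main result concerns a harmonic trap $V$ of fixed aspect ratios, with
$\mu_i(\mathbf r)=\mu_{i0}-V(\mathbf r)$. Choose units with $\mu_{10}=1$, and
let $R$ be the largest radius of the surface $V=1$. Let $n_i(\mathbf r)$ be
the average of $\rho_i$ over the cube of side $\ell=R^{2/3}$ centered at
$\mathbf r$, and put $\langle V\rangle=\int V(\rho_1+\rho_2)$. Fix
$0<\theta<1$ and suppose that $\mu_{20}\le1-\theta$ and $N_2\ge\theta N$. Take
any point $\mathbf r_*$ of the outer shell $\theta/4\le\mu_1\le\theta/3$, and
form from the profiles
\begin{equation}
\begin{split}
\hat\mu_{10}&=V(\mathbf r_*)+\alpha n_1(\mathbf r_*)^{2/3},\\
\hat\mu_{20}&=\big(\tfrac83\langle V\rangle-\hat\mu_{10}N_1\big)/N_2,
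\end{split}\label{e:est}
\end{equation}
and $\hat\mu_i=\hat\mu_{i0}-V$. \emph{For large $R$, every state with $X\le1$
satisfies}
\begin{equation}
\left|\,g\big(x(\mathbf r)\big)^{5/3}
-\frac{\hat\mu_1(\mathbf r)+x(\mathbf r)\hat\mu_2(\mathbf r)}
{\alpha n_1(\mathbf r)^{2/3}}\right|\le CN^{-1/9}\label{e:main}
\end{equation}
\emph{at every point with $\mu_1(\mathbf r)\ge\theta/4$. The constant depends
only on $\theta$ and the aspect ratios. The ratio $x(\mathbf r)$ takes all
values between $x(\mathbf r_*)=O(N^{-1/9})$ and $x(\mathbf 0)$.}

The condition $X\le1$ describes grand-canonical ground states. Excited states
and prescribed particle numbers are treated at the end. If the core is
balanced, as observed in Ref.~\cite{Shin08}, Eq.~(\ref{e:main}) yields the
whole curve, and $\xi=g(1)^{5/3}/2$ becomes an output. Below, $C$ and $c$ are
positive constants that may change from line to line.

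We begin the proof with bounds on the momentum distribution. Consider the
Hubbard model with lattice spacing $b$, dispersion
$e_0(\mathbf k)=2b^{-2}\sum_\nu(1-\cos bk_\nu)$, and resonant coupling
$1/U=\int1/(2e_0)$. Momentum integrals carry the measure $d^3k/(2\pi)^3$, and
$\langle f\rangle_i$ is the sum of $f(\mathbf k)$ over the atoms of component
$i$. Let $c_i(f)=\int f e^{i\mathbf k\cdot\mathbf z}c_{i\mathbf k}$, an
operator of norm $(\int|f|^2)^{1/2}$. The interaction energy is $-UI^2$, with
$I^2=b^3\sum_{\mathbf z}\|c_1(1)c_2(1)\Phi\|^2$.

For functions $e(\mathbf k)>0$ and $0\le a(\mathbf k)\le1$, put
$u=\exp(-te)$. Then
\begin{align*}
c_1(1)c_2(1)={}&c_1(1-a)c_2(1)\\
&+\int_0^\infty\!\!dt\,[c_1(aeu)c_2(u)+c_1(au)c_2(eu)].
\end{align*}
Bound $c_1(1-a)$, $c_2(u)$ and $c_1(au)$ by their norms, and use
$b^3\sum_{\mathbf z}\|c_i(f)\Phi\|^2=\langle f^2\rangle_i$. The Schwarz
inequality in $t$ gives
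\[
I\le\sqrt{N_2\!\int\!(1-a)^2}
+\frac12\sqrt{\langle a^2e\rangle_1\!\int\!\frac1e}
+\frac12\sqrt{\langle e\rangle_2\!\int\!\frac{a^2}e}.
\]
A second Schwarz inequality shows that, for $\lambda>0$,
\begin{equation}
\begin{gathered}
E\ge\langle e_0-a^2e\rangle_1+\langle e_0-e-\lambda\rangle_2\\
\text{if}\quad
\int\Big[\frac{1+a^2}{4e}+\frac{(1-a)^2}{\lambda}-\frac1{2e_0}\Big]\le0 .
\end{gathered}\label{e:sos}
\end{equation}
When $a=1$ we may take $\lambda=0$. The case $a=1$, $e=e_0+\text{const}$
corresponds to the bound that Goto obtained from reflection
positivity~\cite{Goto26}. We make two other choices. In both, the functions
averaged in Eq.~(\ref{e:sos}) are bounded, so the inequality passes to the
continuum~\cite{note1}.

First take $e=e_0$ and $a^2=(1-\mu_1/e_0)_+$, with constant $\mu_1>0$. As
$b\to0$, the integral in Eq.~(\ref{e:sos}) tends to
$-\mu_1^{1/2}/(4\pi^2)+\mu_1^{3/2}/(3\pi^2\lambda)$, where we used
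$\int_1^\infty(k-\sqrt{k^2-1})^2dk=1/3$. This is negative for
$\lambda>4\mu_1/3$. The momentum distribution of fermions in $D$ is at most
$|D|$~\cite{LY83}, so
\begin{equation}
E-\mu_1N_1+\tfrac43\mu_1N_2\ge-P_0(\mu_1)|D|,\label{e:shell}
\end{equation}
where $P_0(\mu_1)=\mu_1^{5/2}/(15\pi^2)$ is the ideal-gas pressure. For one
minority atom, a bound of this type was proved in Ref.~\cite{MS19}.

Next take $a=1$ and $e=e_0+\kappa^2-v$, where
$v=\frac13\kappa q\,e_0/(e_0+q^2)$ and $0<\kappa\le q$. Since $v\le e_0/3$,
\[
\int\Big[\frac1e-\frac1{e_0}\Big]\le
\int\Big[\frac1{e_0+\kappa^2}-\frac1{e_0}+\frac{3v}{2e_0^2}\Big]
\to-\frac{\kappa}{8\pi}.
\]
Thus $E+\kappa^2N\ge\frac13\kappa q\langle k^2/(k^2+q^2)\rangle$, summed over
both components. In particular $E\ge0$. Choosing $\kappa=\sqrt{E/N}$ gives
\begin{equation}
\langle\min(1,k^2/q^2)\rangle\le CW/q,\qquad W=\sqrt{EN}.\label{e:tail}
\end{equation}
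For $q<\sqrt{E/N}$ this bound is trivial. It also holds for mixtures of
states, with $E$ and $N$ replaced by their means.

Equation~(\ref{e:tail}) controls positions as well. Splitting the field at
momentum $q$, as in Ref.~\cite{Rum11}, bounds the mean number of atoms in a
set $B$ by $C(|B|q^3+W/q)$. Optimizing $q$, and then taking $B=D$, gives
\begin{equation}
\langle N_B\rangle\le C|B|^{1/4}W^{3/4},\qquad
N\le C|D|^{2/5}E^{3/5}.\label{e:number}
\end{equation}
Hence, for $\mu_i\le1$, we have $\Pi\le C|D|$, and nearly optimal states have
$N\le C|D|$.

Close pairs are also rare. Let $p_Q$ be the probability that a cube $Q$ of
side $s$ contains atoms of both components, and let $Y_s$ be the integral of
$p_Q$ over the position of $Q$. We claim that
\begin{equation}
Y_s\le CWs^4.\label{e:pairs}
\end{equation}
Let $\mathcal N_Q$ count the atoms in $Q$ that are orthogonal to its constant
orbital. When $\mathcal N_Q=0$, the cube holds at most one atom of each
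component, and two such atoms lie in a given octant $Q'$ with probability
$1/64$. Splitting $\Phi$ into this part and its complement gives
$p_{Q'}\le p_Q/32+2\langle\mathcal N_Q\rangle$. The integral of
$\langle\mathcal N_Q\rangle$ over the position of $Q$ is
$s^3\langle1-\prod_\nu\mathrm{sinc}^2(k_\nu s/2)\rangle$, which is at most
$CWs^4$ by Eq.~(\ref{e:tail}). Therefore $y_s=Y_s/s^4$ obeys
$y_{s/2}\le y_s/2+CW$. Since $y_s\le N/s$ vanishes at large $s$, iteration
proves Eq.~(\ref{e:pairs}).

We now come to the central estimate. \emph{Let $D$ be any bounded open set, and
let $\mu_i(\mathbf r)\le1$ be any bounded functions. If a closed set $\Sigma$
is covered by $m$ unit balls, then}
\begin{equation}
0\le\Pi(D,\mu)-\Pi(D\setminus\Sigma,\mu)\le Cm,\label{e:wall}
\end{equation}
\emph{with an absolute constant.} The difficulty is that an ordinary smooth
cut separates unlike atoms at arbitrarily short distances, which costs
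infinite energy. We first suppress such pairs near the cut. We then show that
the cost grows less than linearly with the local energy, which forces that
energy to be bounded. A bootstrap in a similar spirit gives local laws for
classical Coulomb gases~\cite{AS21}.

The counterterm in Eq.~(\ref{e:form}) acts by multiplication. The usual
localization formula~\cite{CFKS} therefore holds: if $\sum F_j^2=1$, then
$\sum E[F_j\Phi]=E[\Phi]+\langle\sum|\nabla F_j|^2\rangle$. Apply it to
$\cos f$ and $\sin f$, where $f$ is a symmetric Lipschitz function of the
configuration. Since no state has negative excess, the normalized state
$\Phi'\propto\Phi\cos f$ has excess
\begin{equation}
X'\le\big(X+\langle|\nabla f|^2\rangle\big)/\langle\cos^2\!f\rangle.
\label{e:cond}
\end{equation}

Fix a state $\Phi$ in $D$ with $X\le1$. For $0<p\le1$, let $A(p)$ be the
infimum of the numbers $A\ge1$ with the following property. For every unit
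ball there is a mixture $\omega$ of states, with $E\le A$ and $N\le A^{3/5}$,
whose distribution of configurations in that ball is within $p$ of that of
$\Phi$ in total variation. The choice $\omega=\Phi$ shows that $A(p)$ is a
bounded function. We will prove that, for $p$ below an absolute constant,
\begin{equation}
A(C_1p)\le Cp^{-2}A(p)^{14/15}.\label{e:boot}
\end{equation}

Put $A=2A(p)$, center the ball at the origin, and set
\[
w=\tfrac1{10}A^{-1/3},\quad d=\tfrac1{10}pA^{-7/15},\quad M=wA^{3/5}/p.
\]
For $1\le r_1\le2$, consider the layer $\big||\mathbf r|-r_1\big|\le3w$. Call
a configuration bad if the layer holds more than $M/2$ atoms, or if an atom in
the layer is within $2d$ of an unlike atom.

Cover the ball of radius 3 by a fixed number of balls of radius $1/2$, and
take a mixture $\omega$ for each concentric unit ball. These mixtures have
$W\le A^{4/5}$. On average over $r_1$, their mean number of atoms in the layer
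is at most $CwA^{3/5}$. A close pair lies in cubes of side $4d$ whose
positions fill a volume of at least $(2d)^3$, all within $Cw$ of the layer. By
Eq.~(\ref{e:pairs}), the probability of such a pair is thus at most
$CwdA^{4/5}\le Cp$ on average over $r_1$. Markov's inequality and a union
bound over the balls now give a radius $r_1$ for which bad configurations have
probability at most $C_1p$ in $\Phi$. We require $C_1p\le1/2$ and $p\le1/10$.

Let $\eta(\mathbf r)$ equal 1 for $\big||\mathbf r|-r_1\big|\le2w$ and fall
linearly to zero at the edges of the layer. Define
\[
S=\frac1M\sum_i\eta(\mathbf r_i)^2
+\max_{ij}\,\eta(\mathbf r_i)\Big(2-\frac{r_{ij}}d\Big)_+,
\]
where the maximum is over unlike pairs. Let $f$ rise linearly from $0$ at
$S=1/2$ to $\pi/2$ at $S=1$, and be constant otherwise. Then $f=0$ on
configurations that are not bad, and
$|\nabla f|^2\le C/(Mw^2)+C/d^2\le C/d^2$. The state $\Phi'$ of
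Eq.~(\ref{e:cond}) has excess at most $C/d^2$, and its distribution is within
$C_1p$ of that of $\Phi$.

Now label each atom of $\Phi'$ as inner or outer, using a one-body partition
$\chi_{\rm in}^2+\chi_{\rm out}^2=1$ that switches between the radii $r_1$ and
$r_1+w$. At most $M$ atoms lie there, so the localization error is at most
$CM/w^2$. Unlike atoms with different labels are at least $d$ apart, because
otherwise $S\ge1$. The form~(\ref{e:form}) therefore splits into an inner and
an outer part:
\[
\Omega_{\rm in}+\Omega_{\rm out}\le-\Pi(D,\mu)+\Gamma,
\]
where $\Gamma=C(d^{-2}+Mw^{-2})\le Cp^{-2}A^{14/15}$.

For fixed inner coordinates, the outer atoms are in an allowed state in $D$.
Hence $\Omega_{\rm out}\ge-\Pi(D,\mu)$. The inner atoms thus form a mixture in
the ball of radius 3 with $E-N\le\Gamma$. By Eq.~(\ref{e:number}), it has
$E\le C\Gamma$ and $N\le(C\Gamma)^{3/5}$. In the unit ball its distribution is
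that of $\Phi'$. This proves Eq.~(\ref{e:boot}).

Multiply Eq.~(\ref{e:boot}) by $p^{30}$, and use the monotonicity of $A$ for
the remaining values of $p$. The finite number $A_*=\sup_pp^{30}A(p)$ then
satisfies $A_*\le CA_*^{14/15}$, so $A(1/4)$ is bounded by an absolute
constant. By Eq.~(\ref{e:number}), any ball of radius $2r_0$ is occupied with
probability at most $1/4+Cr_0^{3/4}$. This is below $1/2$ for a small absolute
$r_0$.

Use Eq.~(\ref{e:cond}) once more, with $f$ a function of the distance from the
center of this ball to the nearest atom. Take $f=\pi/2$ below $3r_0/2$ and
$f=0$ above $2r_0$. The new state avoids the closed ball of radius $r_0$ and
has excess at most $C$. Removing any such ball from any $D$ therefore lowers
$\Pi$ by at most $C$. Removing $Cm$ of them in succession proves
Eq.~(\ref{e:wall}). By scaling, it holds under any fixed upper bound on $\mu$.
Since states have compact support, it extends to a trap in all space.

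The first consequence is a rate for the thermodynamic limit. The function
$\Pi$ increases with $D$ and is additive over disjoint open sets. For constant
$\mu_i\le1$ and cubes of side $L\ge1$, Eq.~(\ref{e:wall}) gives
$j^3\Pi_L\le\Pi_{jL}\le j^3(\Pi_L+CL^2)$ for all integers $j$. Thus $P$
exists. With $\mu_+=\max(\mu_1,\mu_2,0)$, we have
$P_0(\mu_+)\le P\le C\mu_+^{5/2}$, and scaling gives, for all $L$,
\begin{equation}
0\le P(\mu)-\Pi_L/L^3\le C\mu_+^2/L.\label{e:box}
\end{equation}

The Legendre transform $\mathcal E_L$ of $\Pi_L/L^3$ is the convex envelope of
the box energies per volume. For $N=(n_1+n_2)L^3\ge1$, these bounds restrict
its supremum to $\mu_+\le C(n_1+n_2)^{2/3}$. Therefore
\begin{equation}
\mathcal E\le\mathcal E_L\le(1+CN^{-1/3})\,\mathcal E
\end{equation}
uniformly in $x$. The exponent is optimal, because the ideal gas at $x=0$ has
a surface energy of this order.

We return to the trap. Tile a cube of side $O(R)$ that contains the region
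$V\le2$ with cubes of side $\ell$. For any cube $Q$ of side $\ell$ in this
domain, define
\[
X_Q=\sup_{\mu'}\Big[\int_Q(\mu'-\mu)\cdot\rho-\Pi(Q,\mu')+\Pi(Q,\mu)\Big].
\]
The supremum is over bounded functions $\mu_i'\le\bar\mu$, where $\bar\mu\ge3$
is an absolute constant fixed below. Use $\Phi$ as a trial state for the
potential that equals $\mu'$ in some disjoint cubes and $\mu$ elsewhere.
Cutting out those cubes with Eq.~(\ref{e:wall}) gives
\begin{equation}
\sum_Q(X_Q-C\ell^2)\le X.\label{e:local}
\end{equation}
This holds in particular for each single cube.

Let $R^{-1/3}\le\delta\le1/4$, so that $1/\ell\le\delta^2$ and
$\ell/R\le\delta$. Let $\mu_c$ be the value of $\mu$ at the center of $Q$, and
let $n$ be the mean densities in $Q$. \emph{If $X_Q\le\delta^2\ell^3$, then}
\begin{align}
\mathcal E(n)&=\mu_c\cdot n-P(\mu_c)+O(\delta),\label{e:fenchel}\\
\mu_c\cdot n&=\tfrac52P(\mu_c)+O(\delta).\label{e:euler}
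\end{align}

To see this, note that changing $\mu$ by at most $h$ changes $\Pi(Q,\mu)$ by
at most $C|Q|h$, by Eq.~(\ref{e:number}). With Eq.~(\ref{e:box}) this gives
$\Pi(Q,\mu)=\ell^3[P(\mu_c)+O(\delta)]$. The choice $\mu'_i=\mu_i+1$ shows
that $n_1+n_2\le P(2,2)+1$. Since $P\ge P_0(\mu_+)$, we can fix $\bar\mu$ so
that larger chemical potentials do not contribute to the supremum in
Eq.~(\ref{e:g}). Every constant $\mu'_i\le\bar\mu$ satisfies
\begin{equation}
(\mu'-\mu_c)\cdot n\le P(\mu')-P(\mu_c)+C\delta,\label{e:sub}
\end{equation}
and Eq.~(\ref{e:fenchel}) follows.

For Eq.~(\ref{e:euler}) we use scale invariance. Put the origin at the center
of $Q$, and let $j=\lceil1/\delta\rceil$ and $s=1\pm2/j$. Then
\begin{align*}
\Pi(Q,s^2\mu)&=s^2\,\Pi\big(sQ,\mu(\cdot/s)\big)\\
&=s^2\,\Pi(sQ,\mu)+O(\delta^2\ell^3).
\end{align*}
The frame between $Q$ and $sQ$ consists of $O(j^2)$ cubes of side $\ell/j$,
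whose faces have total area $O(\ell^2)$. Equations~(\ref{e:wall}) and
(\ref{e:box}) therefore give
\[
\Pi(sQ,\mu)-\Pi(Q,\mu)=(s^3-1)\ell^3P(\mu_c)+O(\delta^2\ell^3).
\]
Taking $\mu'=s^2\mu$ in the definition of $X_Q$, we obtain
\[
(s^2-1)\,\mu_c\cdot n\le(s^5-1)P(\mu_c)+C\delta^2.
\]
The two signs of $s-1$ prove Eq.~(\ref{e:euler}). No smoothness of $P$ was
used, so $Q$ may straddle a phase boundary.

Now let $X\le1$. By Eq.~(\ref{e:local}), every cube qualifies with
$\delta=CR^{-1/3}$. Equations~(\ref{e:fenchel}) and (\ref{e:euler}) give
\begin{equation}
\mathcal E\big(n(\mathbf r)\big)
=\tfrac35\,\mu(\mathbf r)\cdot n(\mathbf r)+O(\delta).\label{e:eos}
\end{equation}
Exchanging the two chemical potentials in Eq.~(\ref{e:sub}) leaves $P$
unchanged, so $n_2\le n_1+C\delta$. Equation~(\ref{e:euler}) then gives
$n_1\ge c$ wherever $\mu_1\ge\theta/4$. It remains to show that the
estimates~(\ref{e:est}) are accurate to $O(\delta)$.

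By Eq.~(\ref{e:shell}), $P=P_0(\mu_1)$ for $\mu_2\le-4\mu_1/3$. At
$\mathbf r_*$ we have $\mu_2\le-2\mu_1$. Raising $\mu_2$ to $-4\mu_1/3$ in
Eq.~(\ref{e:sub}) gives $|\mu_2|n_2\le C\delta$, so
$x(\mathbf r_*)=O(\delta)$. Equation~(\ref{e:euler}) reduces there to
$\alpha n_1^{2/3}=\mu_1+O(\delta)$. Hence
$\hat\mu_{10}=\mu_{10}+O(\delta)$.

Outside the tiled domain, $\mu_i\le-1$, and $\Pi$ vanishes for both $\mu$ and
$\mu/2$. The argument for Eq.~(\ref{e:local}), applied to this exterior,
bounds $\int\sum_i|\mu_i|\rho_i$ over it by $CR^2$. In particular
$cR^3\le N\le CR^3$. Summing Eq.~(\ref{e:euler}) over the tiles and using
Eq.~(\ref{e:wall}) gives $\int\mu\cdot\rho=\frac52\Pi+O(\delta N)$. Since
$E=\int\mu\cdot\rho-\Pi+X$, it follows that
$E=\frac35\int\mu\cdot\rho+O(\delta N)$.

Dilations of $\Phi$ cannot lower $\Omega$ by more than $X$, so
$(\sqrt E-\sqrt{\langle V\rangle})^2\le X$. This is the virial
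theorem~\cite{TKT05}. Eliminating $E$ gives the sum rule
\begin{equation}
\mu_{10}N_1+\mu_{20}N_2=\tfrac83\langle V\rangle+O(\delta N).
\end{equation}
Since $N_2\ge\theta N$, we get $\hat\mu_{20}=\mu_{20}+O(\delta)$. Dividing
Eq.~(\ref{e:eos}) by $\frac35\alpha n_1^{5/3}$ proves Eq.~(\ref{e:main}). The
cube averages are continuous in $\mathbf r$, so $x(\mathbf r)$ takes all
intermediate values. This completes the proof.

Equation~(\ref{e:eos}) survives in weaker form for an arbitrary state. By
Eq.~(\ref{e:local}), it holds for any $R^{-1/3}\le\delta\le1/4$ in all tiles
except a fraction
\begin{equation}
C\delta^{-2}\big(R^{-2/3}+X/R^3\big).\label{e:robust}
\end{equation}
The typical error caused by heating is thus at most of the order of the square
root of the excess energy per atom.

For ground states with prescribed $N_1,N_2>0$, the second term in
Eq.~(\ref{e:robust}) is negligible. Choose units with $R=N^{1/3}$, and tile
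space with cubes $Q$ of side $L=R^{3/4}$. Let $\mu_0$ maximize
$\mu_0\cdot(N_1,N_2)-\sum_Q\Pi(Q,\mu_0-V)$. By Eq.~(\ref{e:box}) and the
bounds on $P$, its larger component is of order one. At the maximum,
$(N_1,N_2)$ is a sum over cubes of convex combinations of their optimal
particle numbers. By the Shapley-Folkman lemma~\cite{Starr69}, all but two of
these combinations can be taken to be single points.

The remaining $O(L^3)$ atoms can be placed in those two cubes as separate
ideal gases. Their chemical-potential term in $\Omega$ is nonpositive, because
this is so for optimal states. The resulting trial state has excess at most
$C(R^3/L+L^3)$, and hence so does the ground state. Thus $X/R^3\le CR^{-3/4}$.

In conclusion, the profiles of a single finite cloud determine $g(x)$ with an
error of at most $CN^{-1/9}$ and with no theoretical input. The bound is the
same for normal, superfluid and spatially modulated phases. Across a
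first-order boundary, the averaged data trace the coexistence segment of $g$.
We have not shown that the exponent $1/9$ is optimal, and we have not proved
that a balanced core exists. Numerical error bars at present atom numbers
would require a realistic value of the constant in Eq.~(\ref{e:wall}).

\begin{thebibliography}{99}
\bibitem{note1}
Integration by parts turns Eq.~(\ref{e:form}) into
$E=\int J^2|\nabla\psi|^2-\int|\psi|^2J\Delta J$, where $\Delta J$ is taken
away from coincidences. Only cross terms between pairs sharing an atom remain
in $\Delta J$. On the support of $\psi$ at most one of those two pairs is
close. Its singularity $r^{-1}\nabla r^{-1}$ is a principal value, and it
becomes integrable when the gradient is moved onto the Lipschitz factors.

On the lattice, replace each $1/r$ in $J$ by
$G_b=4\pi\int e^{i\mathbf k\cdot\mathbf r}/e_0$, which solves the two-body
equation at zero energy exactly. The same identity then holds with difference
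quotients, with $J^2$ replaced by the product of the values of $J$ at the ends
of a bond. The standard Green function estimates give $G_b\le C/(r+b)$,
$|\nabla_bG_b|\le C/(r+b)^2$ and $G_b\to1/r$. After the same summation by
parts, the lattice energy of a smooth $\psi$ tends to $E$ by dominated
convergence. The extra difference terms are $O(b|\ln b|)$. The states converge
in $L^2$, so averages of bounded continuous functions of momentum converge as
well. Lipschitz $\psi$ are reached by mollification.
\end{thebibliography}

\end{document}
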